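\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Hc}{\overline{\mathbb{H}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Infinite cavity flows with surface tension and the Brillouin--Villat condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady, plane, irrotational flow past a symmetric obstacle, behind which lies an infinite cavity. Surface tension acts on the boundary of the cavity, which must be free of capillary waves far downstream. We show that these two conditions are together equivalent to a mean value property of the flow angle. This yields a wave-free flow for every Weber number and every obstacle with tangent angle in $[0,\pi)$, extending the symmetric case of Leray's existence theorem. Such a flow never leaves a flat plate tangentially. For a circular cylinder, and for any convex body whose curvature increases from nose to shoulder, there is at every Weber number a flow that detaches tangentially and has a convex cavity. As surface tension vanishes, every limit of these flows satisfies the Brillouin--Villat condition, as predicted by Vanden-Broeck.
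\end{abstract}

\section{Introduction}

The theory of the infinite cavity behind an obstacle goes back to Helmholtz and Kirchhoff, and has been developed mainly without surface tension (see \cite{BZ}). In that setting Leray \cite{L} proved existence for general curved obstacles with prescribed detachment points. Comparison and variational methods followed \cite{F,S}, and remain in use \cite{LLWX}. On a smooth body, however, the equations do not determine where the flow detaches. The usual remedy, due to Brillouin \cite{B} and Villat \cite{Vi}, is to require that the free streamline have finite curvature there. For a circular cylinder this places detachment about $55^\circ$ from the nose.

For any other choice the curvature is infinite, so surface tension is a singular perturbation. Ackerberg \cite{A} studied its effect at the edge of a flat plate by matched asymptotics, and obtained a train of capillary waves on the free streamline. Cumberbatch and Norbury \cite{CN} objected that these waves would need a supply of energy from infinity. Vanden-Broeck \cite{V1} then gave asymptotic and numerical evidence for a flow without waves, in which the streamline has a corner at the edge. For curved obstacles he found that the corner disappears at a particular detachment point, and that this point tends to the Brillouin--Villat point as surface tension tends to zero \cite{V2,V3}. Accounts of this work and of later computations are in \cite{DV,V4}.

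As far as we know, none of these conclusions has been proved, and no existence theorem is available for a wave-free infinite cavity with surface tension, even behind a flat plate. There are explicit solutions \cite{Cra,Mc} and a global existence theory \cite{WW} for closed or periodic capillary free boundaries, but these involve no radiation condition. The difficulty in the cavity problem is that the linearised boundary condition admits undamped waves. It therefore has no maximum principle, and the waves must be excluded from an unbounded curve.

In this paper we deal with both points at once. The curvature condition is a Riccati equation for the unit tangent, and this equation can be continued into the fluid. That observation is not new: it has been used for bubbles and exact solutions \cite{Cro,KSV,T}, and the complexified equation is the starting point of exponential asymptotics for capillary waves \cite{CV}. We integrate it from infinity along the equipotential lines, in which direction it contracts the hyperbolic metric. It turns out that a wave-free streamline is exactly one whose angle, at each point, is a certain average of the flow angle along the equipotential through that point. This formulation has a maximum principle and is given by a compact map. From it we obtain existence at every Weber number, the corner at the edge of a plate, tangential detachment from smooth bodies, and the selection of the Brillouin--Villat condition. Nothing is assumed to be small.

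The problem and its reformulations are set out in \S2. The main result, Theorem \ref{main}, is stated and proved in \S3.

\section{The free boundary problem}

Let $\Theta:[0,L]\to[0,\pi)$ be H\"older continuous with $\Theta(0)>0$, and put $M=\max\Theta$. The obstacle consists of the arc
$$\Gamma(s)=\int_0^se^{i\Theta(t)}\,dt,\qquad 0\le s\le L,$$
and its mirror image in the real axis. It is a \emph{wedge} if $\Theta$ is constant, and a flat plate if $\Theta\equiv\pi/2$. We call it a \emph{prow} if $\Theta\in C^{1,\alpha}$ for some $\alpha>0$, $\Theta(0)\le\pi/2$, $\Theta(L)=0$, and the curvature $\kappa=-\Theta'$ is non-negative and non-decreasing. The front half of a circle is a prow, as is that of an ellipse whose major axis lies across the stream. Restrictions of this kind on the curvature already appear in \cite{L}.

The fluid has density $\varrho$ and arrives from the left with speed $U$, which we take as the unit of speed. If $\sigma>0$ is the coefficient of surface tension, then $\eps=\sigma/(\varrho U^2)$ is a length and $L/\eps$ is a Weber number. We consider symmetric flows and describe only their upper half $D$. This is bounded by the negative real axis, a wetted arc $\Gamma([0,\ell])$, and an unknown curve $\mathcal S$ running from $\Gamma(\ell)$ to infinity. The stream function satisfies
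\begin{subequations}\label{phys}
\begin{align}
\Delta\Psi&=0&&\text{in }D,\\
\Psi&=0&&\text{on }\partial D,\\
|\nabla\Psi|^2-2\eps K&=1&&\text{on }\mathcal S,\\
\nabla\Psi&\to(0,1)&&\text{at infinity}.
\end{align}
\end{subequations}
Here $K$ is the curvature of $\mathcal S$, taken positive where the cavity is convex. Capillary waves carry energy upstream, so the radiation condition is that there be none far along $\mathcal S$. We impose it in the form that $\mathcal S$ has finite total curvature.

\subsection{A formulation on a fixed domain}

As usual we take the complex potential as independent variable. Write it as $bw$, where $w=\ph+i\psi$ lies in the upper half-plane $\Hp$. The constant $b>0$ is chosen so that the nose is at $w=-1$ and detachment is at $w=0$. The complex velocity is $e^{\Omega}$, where $\Omega=u-i\theta$. Thus $e^u$ is the speed, $\theta$ is the flow angle, and position is given by
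$$z(w)=b\int_{-1}^we^{-\Omega}.$$
We say that $\Omega$ is \emph{admissible} if it is holomorphic in $\Hp$, continuous on $\Hc\setminus\{-1,0\}$, tends to $0$ at infinity, and satisfies $\sup\theta-\inf\theta<\pi$. The last condition keeps the directions of the velocity within a sector of opening less than $\pi$.

A \emph{wave-free cavity flow} is a triple $(\ell,b,\Omega)$, with $0<\ell\le L$, $b>0$ and $\Omega$ admissible, such that
\begin{subequations}\label{prob}
\begin{align}
&\theta=0&&\text{for }\ph<-1,\label{axis}\\
&\theta(\ph)=\Theta(s(\ph)),\quad s(\ph):=b\int_{-1}^\ph e^{-u},\quad s(0)=\ell&&\text{for }-1<\ph<0,\label{wet}\\
&\theta'=-k\sinh u,\quad k:=b/\eps&&\text{for }\ph>0,\label{cap}\\
&\int_0^\infty|\theta'|\,d\ph<\infty.\label{rad}
\end{align}
\end{subequations}
Equation \eqref{cap} is the third condition in \eqref{phys}, since it says that
\begin{equation}\label{K}
K=-\frac{e^u\theta'}{b}=\frac{e^{2u}-1}{2\eps}.
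\end{equation}
A corner at the detachment point is allowed, and we write
$$\beta=\Theta(\ell)-\theta(0+)$$
for the angle through which the flow turns there. Detachment is \emph{tangential} if $\beta=0$.

A \emph{Helmholtz flow} is defined in the same way, with \eqref{cap} and \eqref{rad} replaced by $u=0$ for $\ph>0$. It satisfies the \emph{Brillouin--Villat condition} if it detaches tangentially and its free streamline has bounded curvature.

\subsection{A mean value formulation}

If \eqref{cap} holds, then $\theta$ solves on the positive axis the equation
\begin{equation}\label{ode}
P'=-k\sinh(\Omega+iP).
\end{equation}
This equation makes sense throughout $\Hp$, whether or not $\Omega$ comes from a solution of \eqref{prob}. We begin by constructing a distinguished solution of it. We shall always write
$$P=p+i\tilde p,\qquad G=\Omega+iP=a-i\chi,$$
so that $a=u-\tilde p$ and $\chi=\theta-p$. In this notation \eqref{ode} reads
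\begin{equation}\label{parts}
P'=-k\sinh a\cos\chi+ik\cosh a\sin\chi.
\end{equation}

\begin{lem}\label{aux}
Let $k>0$, $m\in\R$ and $0<\gamma<\pi/2$, and put $\mu=2\gamma/\pi$ and $\lambda=k\cos\gamma$. To each holomorphic $\Omega$ on $\Hp$ with $|\theta-m|\le\gamma$ there corresponds a holomorphic solution $P$ of \eqref{ode}, independent of the choice of $m$ and $\gamma$, with the following properties.
\begin{enumerate}[(a)]
\item $|p-m|\le\gamma$ and $|G|\le\mu\log\big(1+(\lambda\psi)^{-1}\big)$.
\item $P$ extends to $\Hc$, and $|P(w)-P(w')|\le C|w-w'|^{1-\mu}$ when $|w-w'|\le1$. Here $C$ depends only on $\gamma$ and an upper bound for $k$.
\item For each $w\in\Hc$ there is a probability density $\rho_w$ on $(0,\infty)$ such that
\begin{equation}\label{avg}
p(w)=\int_0^\infty\theta(w+it)\rho_w(t)\,dt,\qquad 0<\rho_w(t)\le k\big(1+(\lambda t)^{-\mu}\big).
\end{equation}
\item If $k_j\to k$ and $\Omega_j\to\Omega$ locally uniformly in $\Hp$, with $m$ and $\gamma$ fixed, then $P_j\to P$ locally uniformly on $\Hc$.
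\item If $\Omega\to0$ at infinity in $\Hp$, then $P\to0$ at infinity in $\Hc$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $A=e^{-\Omega-im}$ and $Y=e^{i(P-m)}$, so that $|\arg A|\le\gamma$ and $Y/A=e^G$. Along a descending vertical line $t\mapsto w_0-it$, equation \eqref{ode} becomes
\begin{equation}\label{ric}
\dot Y=\tfrac k2\big(A-Y^2/A\big).
\end{equation}
Its solutions are the quotients $Y=y_1/y_2$, where $\dot y_1=\frac k2Ay_2$ and $\dot y_2=\frac k2A^{-1}y_1$. The quantity $J=\re(y_1\bar y_2)=|y_2|^2\re Y$ satisfies
$$\dot J=\tfrac k2\big(|y_2|^2\re A+|y_1|^2\re A^{-1}\big)\ge\lambda|y_1y_2|\ge\lambda J.$$
Hence a solution that starts in the half-plane $\re Y>0$ stays there and does not blow up. Give this half-plane the hyperbolic metric $|dY|/\re Y$, with distance $d$. The Wronskian of the linear system is constant, so a variation $\delta Y$ of a solution is proportional to $y_2^{-2}$, and $|\delta Y|/\re Y$ is proportional to $1/J$. In time $t$, therefore, the flow of \eqref{ric} multiplies distances by at most $e^{-\lambda t}$. Note also that $d(Y_1,Y_2)\ge|\log Y_1-\log Y_2|$.

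Since $\re A^{1/\mu}\ge0$, the Schwarz--Pick lemma gives
$$\frac{|A'|}{\re A}\le\frac\mu\psi\,\frac{\cos(\mu^{-1}\arg A)}{\cos(\arg A)}\le\frac\mu\psi.$$
The right-hand side of \eqref{ric} vanishes at $Y=A$. Comparing $Y$ at each instant with the solution that passes through $A$ at that instant, we see that the upper right derivative of $d(Y,A)$ is at most $-\lambda d(Y,A)+\mu/\psi$.

For $n>0$, let $P_n(w)$ be the value at $w$ of the solution that starts from $P=i\Omega$, that is from $Y=A$, at the point $w+in$. It is holomorphic in $w$. By Gronwall's inequality, integration by parts and Jensen's inequality, the corresponding $Y_n$ satisfies
\begin{equation}\label{dist}
d(Y_n,A)\le\int_0^\infty\frac{\mu e^{-\lambda t}}{\psi+t}\,dt
=\mu\int_0^\infty\lambda e^{-\lambda t}\log\Big(1+\frac t\psi\Big)dt\le\mu\log\Big(1+\frac1{\lambda\psi}\Big).
\end{equation}
For $n'>n$ we apply this bound at the point $w+in$ and then use the contraction. This gives
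$$|P_n-P_{n'}|\le\mu e^{-\lambda n}\log\big(1+(\lambda n)^{-1}\big)\quad\text{in }\Hp.$$
So $P_n$ converges uniformly to a holomorphic function $P$. Since $t\mapsto P_{n+t}(w_0-it)$ solves the equation along the vertical line, $P$ solves \eqref{ode}.

Along a descending line, \eqref{parts} gives
\begin{equation}\label{relax}
\dot p=c\,(\theta-p),\qquad c=k\cosh a\,\frac{\sin\chi}{\chi}.
\end{equation}
Here $c>0$, because $|\chi|<\gamma+\pi/2$. Thus $\re P_n$ stays in $[m-\gamma,m+\gamma]$, and (a) follows from \eqref{dist}. By (a), both $|P'|$ and $c$ are at most $k(1+(\lambda\psi)^{-\mu})$. As $\mu<1$, we obtain (b) by integrating $P'$ along three sides of a rectangle. We also have $c\ge k\sin(2\gamma)/(2\gamma)$. Solving \eqref{relax} from infinity therefore gives (c), with
$$\rho_w(t)=c(w+it)\exp\Big(-\int_0^tc(w+i\tau)\,d\tau\Big).$$
Each $P_n$ depends continuously on $(k,\Omega)$, and the convergence of $P_n$ is uniform in these data when $k$ is bounded away from zero. Together with (b) this proves (d). Finally, the construction commutes with translations and gives $P=0$ when $\Omega=0$. So (e) follows from (d), applied to $\Omega(w_j+\cdot)$ with $w_j\to\infty$ in $\Hc$.
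\end{proof}

The next result replaces the curvature condition and the radiation condition by a single equation.

\begin{thm}\label{equiv}
Let $\Omega$ be admissible and satisfy \eqref{axis}. Suppose that on $(-1,0)$ we have $0\le\theta\le M_0$ and $\theta\not\equiv0$. Then \eqref{cap} and \eqref{rad} hold if and only if
\begin{equation}\label{mean}
\theta=p\quad\text{on }(0,\infty).
\end{equation}
In that case $P$ is real on $[0,\infty)$, $\Omega$ is analytic across $(0,\infty)$, and
\begin{equation}\label{bounds}
0<p<M_0\ \text{ on }\Hc,\qquad 0<\theta\le M_0|w+1|^{-1/2}\ \text{ in }\Hp,\qquad \theta'(\ph)=O(\ph^{-3/2})\ \text{ as }\ph\to\infty.
\end{equation}
\end{thm}

\begin{proof}
Since $\Omega$ and $P$ are continuous up to $(0,\infty)$, so is $P'$, and \eqref{ode} holds there.

Assume \eqref{cap} and \eqref{rad}, and put $\delta=P-\theta$ on $(0,\infty)$. Then $|\re\delta|<\pi$, and $\delta\to0$ at infinity by Lemma \ref{aux}(e). Moreover
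$$\delta'=-k\big(\sinh(u+i\delta)-\sinh u\big).$$
By uniqueness for this equation, $\delta$ vanishes either everywhere or nowhere. In the second case $\zeta=\cot(\delta/2)$ is finite, and a direct calculation gives the linear equation
$$\zeta'=\theta'+ik(\cosh u)\,\zeta.$$
Hence $|\zeta|$ varies by at most $\int|\theta'|$, and so it is bounded at infinity. This contradicts $\delta\to0$. Thus $\delta\equiv0$, which gives \eqref{mean}.

Conversely, assume \eqref{mean}. Then $\chi=0$ on $(0,\infty)$, so $P'$ is real there by \eqref{parts}. Thus $\tilde p$ is constant on $(0,\infty)$, and the constant is zero by Lemma \ref{aux}(e). It follows that $a=u$, and \eqref{parts} reduces to \eqref{cap}. Both $P$ and $G$ are real on $(0,\infty)$, so they extend across it by reflection, and hence so does $\Omega$.

To prove the bounds, let $h$ be either of the positive harmonic functions $M_0$ and $M_0\re(w+1)^{-1/2}$. Then $\theta\le h$ on the negative axis, and $h$ is non-increasing in $\psi$ when $\ph\ge0$. Suppose that $S=\sup_{\ph\ge0}(p-h)$ is positive. As $p\to0$ at infinity, the supremum is attained at some $\ph_0\ge0$. The bounded function $\theta$ is the Poisson integral of its boundary values, while $h$ is at least the Poisson integral of its own. So $\theta<h+S$ in $\Hp$. But then \eqref{avg} gives $p(\ph_0)<h(\ph_0)+S$, a contradiction. Hence $\theta\le h$ in $\Hp$. The same argument, applied to $-\theta$ with $h=0$, gives $\theta\ge0$. As $\theta$ is not constant, $0<\theta<M_0$ in $\Hp$, and so $0<p<M_0$ on $\Hc$ by \eqref{avg}.

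By \eqref{avg} and reflection we also have $0<p\le M_0|w+1|^{-1/2}$ for $\re w>0$. The interior gradient estimate on the disc with centre $\ph$ and radius $\ph/2$ now gives $\theta'=O(\ph^{-3/2})$ as $\ph\to\infty$. On the same disc, Lemma \ref{aux}(b) gives $\theta'=O(\ph^{-\mu})$ as $\ph\to0$. These two estimates imply \eqref{rad}.
\end{proof}

\section{Existence and detachment}

We shall solve \eqref{wet} and \eqref{mean} together. As in \cite{L}, the existence argument is topological, and the following result suffices (see \cite[Corollary 11.2]{GT}).

\begin{thm}[Schauder]\label{sch}
Let $\mathcal X$ be a non-empty closed convex subset of a Banach space. A continuous map of $\mathcal X$ into itself with relatively compact image has a fixed point.
\end{thm}

We also need some standard facts about conjugate functions (see \cite[Chapter III]{G}). Let $\mathcal F$ be the set of measurable functions $\theta$ on $\R$ that vanish for $\ph<-1$ and satisfy
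$$0\le\theta\le M\min\{1,(1+\ph)^{-1/2}\}\quad\text{for }\ph>-1.$$
For $\theta\in\mathcal F$ put
\begin{equation}\label{cauchy}
\Omega(w)=\frac1\pi\int_\R\frac{\theta(t)}{w-t}\,dt.
\end{equation}
Then $-\im\Omega$ is the Poisson integral of $\theta$, which we again denote by $\theta$. It lies in $[0,M]$ and is at most $M\re(w+1)^{-1/2}$. In particular Lemma \ref{aux} applies with $m=\gamma=M/2$.

\begin{lem}\label{conj}
Fix $r$ with $1<r<\pi/M$, and let $\theta,\theta_j\in\mathcal F$.
\begin{enumerate}[(a)]
\item $\int_{-1}^0e^{\pm ru}\,d\ph\le C$, where $C$ depends only on $M$ and $r$.
\item If $\theta_j\to\theta$ almost everywhere, then $\Omega_j\to\Omega$ locally uniformly in $\Hp$ and $e^{-u_j}\to e^{-u}$ in $L^1(-1,0)$.
\item If $\theta$ is uniformly H\"older continuous on $(-1,0)$ and on $(t,\infty)$ for each $t>0$, then $\Omega$ is admissible. If this also holds for $t=0$, then the function
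\begin{equation}\label{logs}
\Omega-\frac{\theta(-1+)}\pi\log(w+1)+\frac{\theta(0-)-\theta(0+)}\pi\log w
\end{equation}
is locally H\"older continuous on $\Hc$.
\end{enumerate}
\end{lem}

\begin{proof}
The real part of $\exp(\pm r(\Omega+iM/2))$ is at least $\cos(rM/2)e^{\pm ru}$. Being positive and harmonic, it dominates the Poisson integral of its boundary values. Since $|\Omega(i)|$ is bounded on $\mathcal F$, we obtain (a).

In (b) we have $\theta_j\to\theta$ in $L^3(\R)$ by dominated convergence. Hence $\Omega_j\to\Omega$ locally uniformly, and $u_j\to u$ in $L^3(\R)$ by the theorem of M.~Riesz. The functions $e^{-u_j}$ are uniformly integrable on $(-1,0)$ by (a), and (b) follows.

The continuity statements in (c) are Privalov's theorem, the logarithms in \eqref{logs} having removed the two jumps. That theorem also makes $\Omega$ uniformly continuous outside a large disc. As $\theta\in L^3$, we have $\Omega\to0$ at infinity in each half-plane $\psi\ge t>0$, and therefore in $\Hc$.
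\end{proof}

Given $\theta\in\mathcal F$ and $\ell\in(0,L]$, we define $b$ and $s$ as \eqref{wet} requires, namely
\begin{equation}\label{bs}
b=\ell\Big/\int_{-1}^0e^{-u},\qquad s(\ph)=b\int_{-1}^\ph e^{-u}.
\end{equation}
By Lemma \ref{conj}(a) and the Cauchy--Schwarz and H\"older inequalities,
\begin{equation}\label{apriori}
C^{-1}\ell\le b\le C\ell,\qquad|s(\ph)-s(\ph')|\le C\ell\,|\ph-\ph'|^{1-1/r},
\end{equation}
where $C$ does not depend on $\theta$, $\ell$ or $\eps$.

By Theorem \ref{equiv}, the boundary angle of any wave-free cavity flow belongs to $\mathcal F$. Since $\Omega$ vanishes at infinity, it is then given by \eqref{cauchy}. By \eqref{apriori} and Lemma \ref{aux}(b), all of Lemma \ref{conj}(c) applies to such a flow.

Our main result is the following.

\begin{thm}\label{main}
Let $\Theta:[0,L]\to[0,\pi)$ be H\"older continuous with $\Theta(0)>0$, and let $\eps>0$.
\begin{enumerate}[(i)]
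\item For every $\ell\in(0,L]$ there is a wave-free cavity flow with wetted length $\ell$. In every such flow, $z$ is injective on $\Hc$ and maps $\Hp$ into the upper half-plane. The free streamline is analytic, and on it
$$0<\theta<\max_{[0,\ell]}\Theta,\qquad\theta=O(\ph^{-1/2}),\qquad u=O(\ph^{-3/2})\quad(\ph\to\infty).$$
\item If $\Theta(L)=0$, there is a wave-free cavity flow that detaches tangentially at some $\ell\in(0,L)$.
\item If the obstacle is a wedge, then $\beta>0$ in every wave-free cavity flow, and the speed is comparable to $|w|^{-\beta/\pi}$ near the detachment point. The curvature $K$ is positive and strictly decreasing along the free streamline.
\item If the obstacle is a prow, then in every wave-free cavity flow with tangential detachment $K$ is strictly decreasing and $0<K<\kappa(\ell)$. After detachment, the free streamline lies outside any convex body whose boundary contains the obstacle.
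\item Let $(\ell_j,b_j,\Omega_j)$ be wave-free cavity flows corresponding to $\eps_j\to0$. Suppose either that $\ell_j$ is constant, or that the obstacle is a prow and each flow detaches tangentially. Then a subsequence converges to a Helmholtz flow $(\ell,b,\Omega)$, in the sense that $\ell_j\to\ell>0$, $b_j\to b>0$ and $\Omega_j\to\Omega$ locally uniformly in $\Hp$. In the second case every such limit satisfies the Brillouin--Villat condition, and its free streamline has curvature in $[0,\kappa(\ell)]$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (iii) shows that corners cannot be left out of the definition: no wave-free cavity flow leaves a flat plate tangentially. Parts (ii), (iv) and (v) all apply to the circular cylinder. We do not prove uniqueness, and we treat neither asymmetric flows nor flows whose angle varies by $\pi$ or more. For a prow that carries only one Helmholtz flow with the properties in (v), the whole family of course converges.
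\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $\mathcal X$ be the set of pairs $(f,g)\in C[-1,0]\times C_0[0,\infty)$ with $0\le f\le M$ and $0\le g\le M(1+\ph)^{-1/2}$. Such a pair defines a function $\theta\in\mathcal F$, equal to $f$ on $(-1,0)$ and to $g$ on $(0,\infty)$. We obtain $\Omega$ from \eqref{cauchy}, then $b$ and $s$ from \eqref{bs}, and then $P$ from Lemma \ref{aux} with $k=b/\eps$. Set
$$\mathcal T_\ell(f,g)=\big(\Theta\circ s,\ p|_{[0,\infty)}\big).$$
Since $0\le\theta\le M|w+1|^{-1/2}$ in $\Hp$, formula \eqref{avg} shows that $\mathcal T_\ell$ maps $\mathcal X$ into itself. By \eqref{apriori} and Lemma \ref{aux}(b), the functions in its image are H\"older continuous with uniform constants. Their second components also decay uniformly, so the image is relatively compact. Continuity follows from Lemma \ref{conj}(b), Lemma \ref{aux}(d) and the uniform decay. These statements hold jointly in $(f,g,\ell)$ when $\ell$ ranges over a compact subinterval of $(0,L]$.

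Theorem \ref{sch} provides a fixed point. For this fixed point $\Omega$ is admissible by Lemma \ref{conj}(c), and \eqref{axis}, \eqref{wet} and \eqref{mean} hold. By Theorem \ref{equiv} we have a wave-free cavity flow.

Now take any such flow. The assertions about its free streamline follow from Theorem \ref{equiv}, with $M_0=\max_{[0,\ell]}\Theta$, and from \eqref{cap}. By \eqref{logs}, $z$ is continuous on $\Hc$. Since $\arg z'=\theta\in[0,M]$, we have $\re(e^{-iM/2}z')>0$, and integration along segments shows that $z$ is injective on $\Hc$. Moreover $z(\R)$ is a graph over the line $e^{iM/2}\R$, and $z(\Hp)$ is the region above this graph. As $\theta\ge0$, the graph lies in the closed upper half-plane, and so $z(\Hp)$ lies in the open one.

\medskip
(ii) For $\theta\in\mathcal F$ we have $\theta(it)\le M\min\{1,t^{-1/2}\}$. Splitting the integral in \eqref{avg} at $t=R$ gives
$$p(0)\le C\big(kR+(kR)^{1-\mu}+R^{-1/2}\big).$$
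Taking $R=k^{-1/2}$, we see that
\begin{equation}\label{smallk}
p(0)\to0\quad\text{as }k\to0,\text{ uniformly for }\theta\in\mathcal F.
\end{equation}
By \eqref{apriori} we may therefore fix $\ell_0\in(0,L)$ so small that $p(0)<\Theta(\ell_0)$ whenever $\ell=\ell_0$ and $(f,g)\in\mathcal X$.

Consider the map of $\mathcal X\times[\ell_0,L]$ into itself that sends $(f,g)$ to $\mathcal T_\ell(f,g)$, and sends $\ell$ to the point of $[\ell_0,L]$ nearest to $\ell+\Theta(\ell)-p(0)$. By Theorem \ref{sch} it has a fixed point. As in (i), this gives a wave-free cavity flow, for which $\beta=\Theta(\ell)-p(0)$. If $\ell=\ell_0$ then $\beta>0$, while if $\ell=L$ then $\beta=-p(0)<0$ by \eqref{bounds}. In neither case is $\ell$ fixed by the map. Hence $\ell_0<\ell<L$ and $\beta=0$.

\medskip
(iii) We first prove, for any obstacle and any wave-free cavity flow, that
\begin{equation}\label{impl}
\chi\ge0\text{ on }(-1,0)\quad\Longrightarrow\quad K\text{ is positive and strictly decreasing}.
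\end{equation}
Consider the harmonic function $N=\im\big((w+1)P'\big)$. By \eqref{parts}, its boundary values are
$$N=k(\ph+1)\cosh a\sin\chi,$$
where $|\chi|<\pi$. They are positive for $\ph<-1$, because $\chi=-p<0$ there. They are non-negative on $(-1,0)$ by hypothesis, and they vanish for $\ph>0$. By \eqref{logs} and the bound $|P'|\le ke^{|a|}$, we have $N\to0$ at $-1$ and $N=O(|w|^{-|\beta|/\pi})$ at $0$, where $|\beta|<\pi$. Since $G\to0$ at infinity, $N=o(|w|)$ there. The Phragm\'en--Lindel\"of principle now gives $N>0$ in $\Hp$. By the Hopf lemma,
$$\big((\ph+1)\theta'\big)'=N_\psi>0\quad\text{on }(0,\infty).$$
Thus $(\ph+1)\theta'$ increases strictly, and its limit is $0$ by \eqref{bounds}. So $k\sinh u=-\theta'$ is positive and strictly decreasing. In view of \eqref{K}, this proves \eqref{impl}.

For a wedge, \eqref{bounds} gives $p<\Theta(0)$ on $\Hc$. Hence $\beta=\Theta(0)-p(0)>0$, and $\chi>0$ on $(-1,0)$. The assertions now follow from \eqref{logs} and \eqref{impl}.

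\medskip
(iv) As $\beta=0$, the function $G$ is continuous on $\Hc\setminus\{-1\}$ by \eqref{logs}, and $\chi=0$ on $[0,\infty)$. Also $a\to-\infty$ as $w\to-1$, and $G\to0$ at infinity. On $(-1,0)$ the function $u$ is locally H\"older continuous, so $\theta=\Theta\circ s$ has a locally H\"older continuous derivative. By Privalov's theorem and \eqref{ode}, $G$ is $C^1$ up to this interval. There $\theta'=-b\kappa(s)e^{-u}$ and $u=a+\tilde p$, so \eqref{parts} gives
\begin{equation}\label{chi}
\frac2k\,e^a\chi'=(e^{2a}-1)\cos\chi-E,\qquad E:=2\eps\kappa(s)e^{-\tilde p}.
\end{equation}
Since $\tilde p'=k\cosh a\sin\chi$, the function $E$ is non-decreasing on any interval on which $\chi<0$.

We claim that $\chi\ge0$ on $(-1,0)$. Suppose that $\chi(\ph_0)<0$ at some point of this interval. Then $\theta(\ph_0)<p(\ph_0)<\Theta(0)$, so $\Theta$ is not constant on $[0,s(\ph_0)]$. As $\kappa$ is non-decreasing, $E(\ph_0)>0$. Define $a_0>0$ by $e^{2a_0}-1=E(\ph_0)$, and choose $R>1$ such that $a<a_0$ on $(-\infty,-R)$. By Sard's theorem we can choose $\eta$ with
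$$0<\eta<\min\Big\{\frac\pi2,\ -\chi(\ph_0),\ \min_{[-R,-1]}p\Big\}$$
such that $\chi'\ne0$ at every point of $(-1,0)$ where $\chi=-\eta$.

Let $\ph_1\in(-1,0)$ be any point such that $\chi<-\eta$ immediately to its right. Since $\chi(0)=0$, there is a first point $\ph_2\in(\ph_1,0)$ at which $\chi=-\eta$. There $\chi'>0$, and so \eqref{chi} gives
\begin{equation}\label{step}
\big(e^{2a(\ph_2)}-1\big)\cos\eta>E(\ph_2)\ge E(\ph_1).
\end{equation}
Taking $\ph_1=\ph_0$, we see that the set
$$\Sigma=\big\{w\in\Hc\setminus\{-1\}:\ \chi(w)=-\eta,\ a(w)\ge a_0\big\}$$
is not empty. It is compact, because of the behaviour of $G$ at $-1$ and at infinity. Let $w_*$ maximise $a$ over $\Sigma$.

By the open mapping theorem, $w_*\notin\Hp$. It is not in $[0,\infty)$, where $\chi=0$. It is not in $(-\infty,-1)$, where $\chi=-p$, by the choice of $R$ and $\eta$. Hence $w_*\in(-1,0)$ and $\chi'(w_*)\ne0$.

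If $\chi'(w_*)<0$, then \eqref{chi} gives $(e^{2a(w_*)}-1)\cos\eta<E(w_*)$. Now \eqref{step}, with $\ph_1=w_*$, produces a point of $\Sigma$ at which $a$ is larger, a contradiction.

If $\chi'(w_*)>0$, then $1/G'(w_*)=1/(a'-i\chi')$ has positive imaginary part. Extend $G$ as a $C^1$ map to a full neighbourhood of $w_*$. By the inverse function theorem there are points
$$w(t)=w_*+t/G'(w_*)+o(t)\qquad\text{with}\qquad G(w(t))=G(w_*)+t.$$
For small $t>0$ they lie in $\Hp$, and hence in $\Sigma$. This again contradicts maximality, and the claim is proved.

By \eqref{impl}, $K$ is positive and strictly decreasing. Since $\chi\ge0$ on $(-1,0)$ and $\chi(0)=0$, there are points tending to $0$ from the left at which $\chi'\le0$. We pass to the limit in \eqref{chi} along these points, using $\tilde p(0)=0$, and obtain
$$e^{2u(0)}-1\le2\eps\kappa(\ell).$$
By \eqref{K}, this says that $K(0+)\le\kappa(\ell)$.

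Finally, parameterise both the free streamline and the arc $\Gamma((\ell,L))$ by the tangent angle $\vartheta\in(0,\Theta(\ell))$. Call the resulting points $z_f(\vartheta)$ and $z_o(\vartheta)$. Both curves start at $\Gamma(\ell)$, and $K<\kappa(\ell)\le\kappa$ along them. Therefore
$$\im\big(e^{-i\vartheta}(z_f-z_o)\big)=\int_\vartheta^{\Theta(\ell)}\Big(\frac1{K}-\frac1{\kappa}\Big)\sin(t-\vartheta)\,dt>0,$$
where the curvatures are evaluated at the angle $t$. So $z_f(\vartheta)$ lies strictly on the outer side of the tangent to the obstacle at $z_o(\vartheta)$, and hence outside the body.

\medskip
(v) In the second case, (iv) and \eqref{K} give $u_j>0$ and
\begin{equation}\label{lip}
0<-\theta_j'\le b_j\kappa(\ell_j)\quad\text{on }(0,\infty).
\end{equation}
With \eqref{bounds} and \eqref{apriori}, it follows that for every $R>0$
$$\Theta(\ell_j)=\theta_j(0+)\le MR^{-1/2}+CR\,\ell_j\kappa(L).$$
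Choosing $R$ so large that $MR^{-1/2}<\Theta(0)$, we see that $\ell_j$ is bounded away from zero. In both cases, then, we may assume by \eqref{apriori} that $\ell_j\to\ell>0$ and $b_j\to b>0$, and that $\theta_j$ converges uniformly on $(-1,0)$. In particular $k_j\to\infty$.

By reflection, each $P_j$ is holomorphic in $\mathbb C\setminus(-\infty,0]$. It is real on the positive axis and its real part lies in $(0,M)$. A subsequence therefore converges locally uniformly in this slit plane to a function $P$ that is real on the positive axis. Thus $\theta_j$ converges almost everywhere on $\R$ to some $\theta\in\mathcal F$. By Lemma \ref{conj}(b), $\Omega_j$ converges to the corresponding $\Omega$, and \eqref{axis} and \eqref{wet} hold in the limit. The limit is admissible by Lemma \ref{conj}(c), because $\theta$ is H\"older continuous on $(-1,0)$ and $P'$ is bounded on $(t,\infty)$ for each $t>0$.

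Since $k_j\to\infty$, Lemma \ref{aux}(a) gives $G_j\to0$ in $\Hp$. Hence $\Omega=-iP$, and so $u=0$ on $(0,\infty)$. The limit is therefore a Helmholtz flow.

In the second case, \eqref{lip} and the identity $\theta_j(0+)=\Theta(\ell_j)$ pass to the limit. They give $\theta(0+)=\Theta(\ell)$ and $0\le-\theta'/b\le\kappa(\ell)$ on $(0,\infty)$. As $u=0$, the quantity $-\theta'/b$ is the curvature of the limiting free streamline, and the Brillouin--Villat condition holds. The argument applies to every convergent subsequence, which completes the proof.
\end{proof}

\begin{rem}
The opposite limit can be read off from \eqref{smallk}. As $\eps\to\infty$ we have $k\le CL/\eps\to0$, and so $\theta(0+)\to0$. For a wedge this means that $\beta\to\Theta(0)$, so that the free streamline leaves the edge almost parallel to the oncoming stream. For tangential detachment from a prow it means that $\ell\to L$. On a circular cylinder, the detachment point thus approaches the shoulder, $90^\circ$ from the nose, as the Weber number tends to zero.
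\end{rem}

\end{document}
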